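\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sL}{\mathsf{L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Deformations of finite-dimensional representations]{Deformations of finite-dimensional representations of symplectic reflection algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition, in terms of its character, for a simple finite-dimensional module over a symplectic reflection algebra to deform with the parameter. For $t\ne0$, the parameters at which the module exists form the complement of finitely many hyperplanes in an explicit linear space.
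\end{abstract}

\maketitle

\section{Introduction and notation}\label{s1}

Let $(V,\omega)$ be a complex symplectic vector space of dimension $2n\ge2$ and $G\subset\mathrm{Sp}(V)$ a finite group. For $g\in G$, let $P_g$ be the projection onto $V^g$ along $(1-g)V$. Let $S$ be the set of symplectic reflections, that is, of $s\in G$ with $\operatorname{rk}(1-s)=2$, and let $S_1=S\cup\{1\}$. Put $p_1=\mathrm{id}_V$, $p_s=1-P_s$ for $s\in S$, and $\omega_s(x,y)=\omega(p_sx,p_sy)$. We denote by $\fp$ the space of conjugation-invariant functions $S_1\to\C$. For $\lambda\in\fp$ we set
$$
\kappa_\lambda(x,y)=\sum_{s\in S_1}\lambda(s)\,\omega_s(x,y)\,s\in\C G .
$$
The symplectic reflection algebra $\cH_\lambda$ is the quotient of $TV\rtimes G$ by the relations $[x,y]=\kappa_\lambda(x,y)$, $x,y\in V$. It satisfies the PBW theorem $\operatorname{gr}\cH_\lambda=SV\rtimes G$ \cite{EG}. The number $\lambda(1)$ is usually called $t$, and a superscript $\times$ on a subset of $\fp$ will denote its intersection with $\{t\neq0\}$. Rational Cherednik algebras are the case $V=\fa\oplus\fa^*$, with $G$ a reflection group on $\fa$.

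\emph{Modules are finite-dimensional unless stated otherwise}, and the character of an $\cH_\lambda$-module means its character as a $G$-module. To a character $\chi$ of $G$ and to $g\in G$ we attach the linear form
\begin{equation}\label{eT}
T_g(\mu)=T^\chi_g(\mu)=\tfrac12\sum_{s\in S_1}\mu(s)\tr(p_sP_g)\,\chi(sg),\qquad\mu\in\fp,
\end{equation}
and we put
$$
\fp_\chi=\{\mu\in\fp: T_g(\mu)=0\text{ for all }g\in S_1\}.
$$
These equations involve $\chi$ only on products of at most two reflections. They express that certain commutators have trace zero, so $\lambda\in\fp_\chi$ whenever $\cH_\lambda$ has a module with character $\chi$.

Dez\'el\'ee \cite{De} described the multiplicities at which a lowest weight module of a rational Cherednik algebra is finite-dimensional by a family of polynomial equations. In type $\mathsf B_2$ the solutions turned out to be lines and isolated points. The finite-dimensional modules have since been classified, or counted, for many groups by methods specific to them; see \cite{CBH,BEG,VV,SV,LS}. For the question of following a given module when the parameter moves, the general tool is that of Etingof and Montarani \cite{EM}. It applies to a module $L$ when the parameters map onto the obstruction space $\Ext^2(L,L)$, and they used it for wreath products; see also \cite{Mo,Ga}.

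The purpose of this work is to answer that question for every $G$ and every simple module: \emph{the trace equations defining $\fp_\chi$ are the only obstruction}. The main results are as follows.

In Section~\ref{s4} we compute the norm of the first obstruction class of a simple module from its character (Theorem~\ref{tnorm}). It vanishes exactly on $\fp_\chi$. In Section~\ref{s5} we show that the deformations of any semisimple module, with the parameter allowed to vary, are given by one equation, quadratic in $\Ext^1$ and linear in the parameter (Theorem~\ref{tlocal}). Both results hold for all $t$. We then prove the global statement (Theorem~\ref{tglobal}): if $\chi$ is the character of a simple module for one parameter in $\fp^\times$, then the moduli scheme of semisimple modules with character $\chi$ over $\fp^\times$ is $\fp_\chi^\times$, and these modules are simple exactly off finitely many hyperplanes. Along the way we show that $\Ext$ algebras of semisimple modules are formal and satisfy hard Lefschetz (Theorem~\ref{thl}). Section~\ref{s6} treats Cherednik algebras and wreath products. We do not determine which characters occur.

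The method rests on Griffeth's quaternionic rotation of modules \cite{Gr1}, from which he has derived a non-abelian Hodge theorem \cite{Gr2}. Section~\ref{s3} proves the form of the rotation that we need, and no novelty is claimed for it. The Hodge theory is modelled on \cite{DGMS,GM,Si,Ve}. Theorem~\ref{thl} concerns a fixed parameter and may overlap with \cite{Gr2}. What we add is the dependence on the parameter, in Theorems~\ref{tnorm}, \ref{tlocal} and~\ref{tglobal}.

\section{Properties of $\cH_\lambda$}\label{s2}

Since $G$ lies in a maximal compact subgroup of $\mathrm{Sp}(V)$, there is an antilinear map $j:V\to V$ commuting with $G$ such that $j^2=-1$, $\omega(jx,jy)=\overline{\omega(x,y)}$, and $\omega(x,jy)$ is a positive definite Hermitian form. The $P_g$ are orthogonal projections commuting with $j$. An \emph{adapted basis} of a $j$-stable subspace is an orthonormal basis of the form $(e_i,f_i=je_i)$; it is a symplectic basis. We fix one for $V$ and also write it $v_1,\dots,v_{2n}$.

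\subsection*{A complex computing extensions}
For $G$-modules $M,M'$ put
$$
C^k(M,M')=\big({\textstyle\bigwedge^k}V^*\otimes\Hom(M,M')\big)^G,\qquad C(M)=\textstyle\bigoplus_kC^k(M,M).
$$
Exterior product and composition give an associative product, written by juxtaposition. In degree one, $(\varphi\psi)(x,y)=\varphi(x)\psi(y)-\varphi(y)\psi(x)$. Brackets are graded commutators, and $\Tr:C(M)\to\bigwedge V^*$ vanishes on them. We regard $\kappa_\mu$ as an element of $C^2(M,M)$. An $\cH_\lambda$-module structure on the $G$-module $M$ is then the same as an element $A\in C^1(M,M)$ with $A^2=\kappa_\lambda$.

\begin{lem}\label{lcentral}
For all $\mu\in\fp$ and $\varphi\in C^k(M,M')$ we have $\kappa_\mu\varphi=\varphi\kappa_\mu$.
\end{lem}

\begin{proof}
Let $s\in S$. The form $\omega_s$ spans $\bigwedge^2(p_sV)^*$ and $s$ acts trivially on $V^s$. Hence $\omega_s\wedge s(\alpha)=\omega_s\wedge\alpha$ for every form $\alpha$. Write $\varphi=\sum\alpha_i\otimes u_i$. By invariance,
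$$
\textstyle\sum\omega_s\wedge\alpha_i\otimes su_i=\sum\omega_s\wedge s(\alpha_i)\otimes su_i=\sum\omega_s\wedge\alpha_i\otimes u_is .
$$
The term $s=1$ is clearly central.
\end{proof}

If $M$ and $M'$ are $\cH_\lambda$-modules, it follows that $d=[A,\cdot\,]$ is a differential on $C^\bullet(M,M')$. This complex is $\Hom_{\cH_\lambda}(\mathcal K,M')$, where $\mathcal K=\cH_\lambda\otimes_{\C G}(\bigwedge^\bullet V\otimes M)$ is the Koszul complex. By PBW, $\operatorname{gr}\mathcal K$ is an ordinary Koszul complex, so $\mathcal K$ is a projective resolution of $M$. Contraction makes $C(M)$ act on $\mathcal K$ compatibly with products. Thus $C(M)$ is a dg algebra with cohomology the Yoneda algebra $\Ext^\bullet_{\cH_\lambda}(M,M)$.

\subsection*{Traces}
If $(e'_i,f'_i)$ is an adapted basis of $V^g$, then $\sum_i\omega_s(e'_i,f'_i)=\frac12\tr(p_sP_g)$. Therefore
\begin{equation}\label{eT2}
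T_g(\mu)=\textstyle\sum_i\chi\big(\kappa_\mu(e'_i,f'_i)\,g\big).
\end{equation}

\begin{lem}\label{lnec}
Let $M$ be an $\cH_\lambda$-module with character $\chi$. If $\kappa_\mu$ is $d$-exact in $C(M)$, then $T_g(\mu)=0$ for all $g\in G$. In particular $\lambda\in\fp_\chi$.
\end{lem}

\begin{proof}
If $\kappa_\mu=d\psi$, then $\kappa_\mu(x,y)=[A(x),\psi(y)]-[A(y),\psi(x)]$. For $x,y\in V^g$ these four operators commute with $g$, so $\chi(\kappa_\mu(x,y)g)=0$. Finally $\kappa_\lambda=d(A/2)$.
\end{proof}

The next lemma is due to Konstein and Tyutin \cite{KT}. We recall the proof because we need it in families. Let $\mathcal O=\C[\fp^\times]$, and let $\cH$ be the $\mathcal O$-algebra whose specializations are the $\cH_\lambda$, $\lambda\in\fp^\times$.

\begin{lem}\label{lKT}
We have $\cH=\mathcal OG+[\cH,\cH]$.
\end{lem}

\begin{proof}
Let $F_\bullet$ be the PBW filtration and $m\ge1$. We show that $S^mV\cdot g\subset[\cH,\cH]+F_{m-1}$ by induction on $\dim V^g$. For $x\in V$ and $f\in S^{m-1}V$ we have $[x,fg]\equiv(x-g(x))fg$ modulo $F_{m-1}$. It therefore remains to treat $S^m(V^g)\cdot g$.

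For $y\in V^g$ and $f\in S^{m+1}(V^g)$,
$$
[y,fg]\equiv t\,(\partial_yf)\,g+\textstyle\sum_sf_s\,sg\pmod{F_{m-1}}.
$$
Here $\partial_y$ is the derivation $x\mapsto\omega(y,x)$, the $f_s$ have degree $m$, and $s$ runs over the reflections with $p_sV^g\ne0$. The $\partial_yf$ span $S^m(V^g)$, so it suffices to check that $\dim V^{sg}<\dim V^g$ for these $s$.

The $j$-stable plane $p_sV$ is not contained in the $j$-stable space $(1-g)V$, so the two meet in $0$. If $sgv=v$, then $(g-1)v=(s^{-1}-1)v$ lies in both. Hence $V^{sg}=V^g\cap V^s\ne V^g$.
\end{proof}

\begin{cor}\label{crigid}
Let $\lambda\in\fp^\times$. A semisimple $\cH_\lambda$-module is determined by its character, and $\Ext^1(L,L)=0$ for every simple module $L$.
\end{cor}

\begin{proof}
By Lemma~\ref{lKT} the character determines the trace of every element of $\cH_\lambda$. This gives the first assertion. Let $\rho+\varepsilon\psi$ be a first order deformation of the surjection $\rho:\cH_\lambda\to\End(L)$. Its character is that of $L$, so $\Tr\psi=0$. For $b\in\ker\rho$ and any $a$ we get $\Tr(\rho(a)\psi(b))=\Tr\psi(ab)=0$, whence $\psi(b)=0$. So $\psi$ is a derivation of $\End(L)$, and is inner.
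\end{proof}

\section{Harmonic metrics on $\cH_\lambda$-modules}\label{s3}

Let $M$ be a $G$-module with character $\chi$ and an invariant Hermitian metric. For $\varphi\in C^k(M,M)$ and $\mu\in\fp$ define
$$
\varphi^\dagger(x_1,\dots,x_k)=\varphi(jx_1,\dots,jx_k)^*,\qquad\bar\mu(s)=\overline{\mu(s^{-1})}.
$$
If $\psi$ has degree $l$, then
$$
(\varphi\psi)^\dagger=(-1)^{kl}\psi^\dagger\varphi^\dagger,\qquad\varphi^{\dagger\dagger}=(-1)^k\varphi,\qquad\kappa_\mu^\dagger=\kappa_{\bar\mu}.
$$
We call $\mu$ \emph{real} if $\bar\mu=\mu$. We give $C(M)$ the norm induced by the metrics of $V$ and $M$, with the Hilbert--Schmidt norm on $\End(M)$. Let $\sL$ be multiplication by $\omega$ and $\Lambda$ its adjoint, so that $\Lambda\varphi=\sum_i\varphi(e_i,f_i)$ in degree two. For $\eta$ of degree four put $I(\eta)=\frac12\Lambda^2\Tr\eta\in\C$.

\begin{lem}\label{lform}
Let $\varphi\in C^2(M,M)$, $X\in C^1(M,M)$ and $\mu,\nu\in\fp$.

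\noindent{\rm 1.} $I(\varphi\varphi^\dagger)=\|\Lambda\varphi\|^2-\|\varphi\|^2$.

\noindent{\rm 2.} $I(\kappa_\mu\kappa_\nu)=(n-1)\nu(1)T_1(\mu)+\sum_{s\in S}\nu(s)T_s(\mu)$.

\noindent{\rm 3.} The element $\Phi=[X,X^\dagger]$ satisfies $\Phi^\dagger=\Phi$,
$$
\Lambda\Phi=-\textstyle\sum_a[X(v_a),X(v_a)^*]\quad\text{and}\quad\Tr(\Phi^2)=-2\Tr(X^2(X^\dagger)^2).
$$
\end{lem}

\begin{proof}
For scalar $2$-forms one checks on monomials that
$$
\tfrac12\Lambda^2(\alpha\wedge\beta)=\Lambda\alpha\cdot\Lambda\beta-\textstyle\sum_{a<b}\alpha(v_a,v_b)\,\beta(jv_a,jv_b).
$$
This gives 1. For $\beta=\omega$ the right side is $(n-1)\Lambda\alpha$. For $\beta=\omega_s$ it is $\sum\alpha(e'_i,f'_i)$, summed over an adapted basis of $V^s$. With \eqref{eT2} this gives 2.

In 3, the first two formulas follow from $X^\dagger(e_i)=X(f_i)^*$, $X^\dagger(f_i)=-X(e_i)^*$ and the rules for $\dagger$. For the last, write $Y=X^\dagger$. Moving a factor of degree one around the trace changes the sign. So $\Tr(XYXY)=-\Tr(YXYX)$ and $\Tr(XYYX)=\Tr(YXXY)=-\Tr(X^2Y^2)$.
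\end{proof}

We use the Kempf--Ness theorem for quivers. Let $\theta$ be a self-adjoint central element of $\C G$ with $\Tr_M\theta=0$. An element $X\in C^1(M,M)$ is a representation of the McKay quiver. It is \emph{$\theta$-semistable} (resp.\ \emph{$\theta$-stable}) if $\Tr_{M'}\theta\ge0$ (resp.\ $>0$) for all proper nonzero subrepresentations $M'$. If $X$ is a direct sum of $\theta$-stable representations, there is an invariant metric, making the sum orthogonal, such that
\begin{equation}\label{eKN}
\textstyle\sum_a[X(v_a),X(v_a)^*]=\theta .
\end{equation}
See \cite[\S6]{Ki}, and \cite{AG} for real weights. For $\theta=0$, stable means simple. Conversely, suppose that \eqref{eKN} holds, and let $\pi$ be the orthogonal projection onto a subrepresentation $M'$. Then
\begin{equation}\label{esub}
\Tr_{M'}\theta=\textstyle\sum_a\|\pi X(v_a)(1-\pi)\|^2 .
\end{equation}
So $\Tr_{M'}\theta\geq0$, with equality only if $M'$ is also stable under $X^\dagger$.

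\begin{prop}\label{pharm}
Let $(M,A)$ be a semisimple $\cH_\lambda$-module, with $\lambda\in\fp$ arbitrary. There is an invariant metric on $M$ for which $B=A^\dagger$ satisfies
$$
A^2=\kappa_\lambda,\qquad B^2=-\kappa_{\bar\lambda},\qquad[A,B]=0 .
$$
\end{prop}

\begin{proof}
The second equation is the image of the first under $\dagger$. By \eqref{eKN} with $\theta=0$, we may choose the metric so that $\Phi=[A,B]$ satisfies $\Lambda\Phi=0$. Lemma~\ref{lform} gives $-\|\Phi\|^2=I(\Phi^2)=2I(\kappa_\lambda\kappa_{\bar\lambda})$. This vanishes because $\lambda\in\fp_\chi$.
\end{proof}

Such a metric is called \emph{harmonic}. For real $\mu$ put $\theta_\mu=4\Lambda\kappa_\mu=4\big(n\mu(1)+\sum_{s\in S}\mu(s)s\big)$. It is central and self-adjoint, and $\Tr_M\theta_\mu=4T_1(\mu)$.

\begin{lem}\label{lrot}
Let $M$ be a $G$-module with character $\chi$, and let $\mu\in\fp_\chi$ be real.

\noindent{\rm 1.} If $M$ has a simple $\cH_\mu$-module structure, there is a $\theta_\mu$-stable $X\in C^1(M,M)$ with $X^2=0$.

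\noindent{\rm 2.} Let $X\in C^1(M,M)$ be $\theta_\mu$-semistable with $X^2=0$. Then $M$ has an $\cH_\mu$-module structure which is simple if $X$ is stable, and decomposable otherwise.
\end{lem}

\begin{proof}
1. Take a harmonic metric and put $X=A+B$, so that $X^\dagger=B-A$. Then $X^2=0$ and $[X,X^\dagger]=-4\kappa_\mu$, so \eqref{eKN} holds with $\theta=\theta_\mu$. A subspace stable under $X$ and $X^\dagger$ is stable under $A$. Hence $X$ is stable, by \eqref{esub}.

2. Replace $X$ by the direct sum of its stable Jordan--H\"older factors, and choose a metric satisfying \eqref{eKN} with $\theta=\theta_\mu$. Then $\varphi=[X,X^\dagger]+4\kappa_\mu$ satisfies $\varphi^\dagger=\varphi$ and $\Lambda\varphi=0$. Thus
$$
-\|\varphi\|^2=I([X,X^\dagger]^2)+8I([X,X^\dagger\kappa_\mu])+16I(\kappa_\mu^2)=0,
$$
since each term vanishes by Lemmas~\ref{lcentral} and~\ref{lform}. So $A=\frac12(X-X^\dagger)$ satisfies $A^2=\kappa_\mu$ and $[A,A^\dagger]=0$, and it preserves the stable summands. By \eqref{esub} with $\theta=0$, an $A$-submodule is stable under $A^\dagger$, and is therefore a direct summand for $X=A+A^\dagger$. If $X$ is stable, this forces $A$ to be simple.
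\end{proof}

\section{Extensions between semisimple modules}\label{s4}

Fix $\lambda\in\fp$ and a semisimple $\cH_\lambda$-module $M$ with a harmonic metric. By Proposition~\ref{pharm} and Lemma~\ref{lcentral}, the derivations $d=[A,\cdot\,]$ and $\delta=[B,\cdot\,]$ of $C=C(M)$ satisfy $d^2=\delta^2=d\delta+\delta d=0$. Put $\Delta=dd^*+d^*d$.

\begin{lem}\label{lK}
We have $\Delta=\delta\delta^*+\delta^*\delta$ and $d^*\delta+\delta d^*=0$. The operator $\Delta$ commutes with $\sL$ and $\Lambda$.
\end{lem}

\begin{proof}
For a basis vector $v$, let $\epsilon_v$ be multiplication by the dual basis vector, $\iota_v$ its adjoint, and $D_v=\operatorname{ad}A(v)$. Then
$$
d=\textstyle\sum_i(\epsilon_{e_i}D_{e_i}+\epsilon_{f_i}D_{f_i}),\qquad\delta=\sum_i(\epsilon_{e_i}D^*_{f_i}-\epsilon_{f_i}D^*_{e_i}).
$$
From $[\iota_{e_i},\sL]=\epsilon_{f_i}$ and $[\iota_{f_i},\sL]=-\epsilon_{e_i}$ we get the K\"ahler identities
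$$
[\sL,d^*]=\delta,\qquad[\sL,\delta^*]=-d .
$$
All these operators are $G$-equivariant, so the identities hold on $C$. Applying $[\sL,\cdot\,]$ to the relations $(d^*)^2=0$ and $d^*\delta^*+\delta^*d^*=0$ gives the two formulas. Since $[\sL,d]=0$, we also have $[\sL,\Delta]=d\delta+\delta d=0$. Taking adjoints gives $[\Lambda,\Delta]=0$.
\end{proof}

On each nonzero eigenspace of $\Delta$, the operators $d,\delta,d^*,\delta^*$ thus satisfy the relations of two pairs of fermionic creation and annihilation operators. With $\mathbf H=\ker\Delta$ and $K=d^*\delta^*C$, it follows that
\begin{equation}\label{edec}
C=\mathbf H\oplus K\oplus dK\oplus\delta K\oplus d\delta K,
\end{equation}
that $d\delta$ is injective on $K$, and that $\ker d\cap\ker\delta=\mathbf H\oplus d\delta K$.

\begin{thm}\label{thl}
Let $M$ be a semisimple $\cH_\lambda$-module.

\noindent{\rm 1.} For $0\le i\le n$, multiplication by $[\omega]^i$ is an isomorphism
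$$
\Ext^{n-i}(M,M)\to\Ext^{n+i}(M,M).
$$

\noindent{\rm 2.} Let $Z=\ker\delta$, and give $E=\ker\delta/\operatorname{im}\delta$ the zero differential. The maps
\begin{equation}\label{ezig}
(C,d)\longleftarrow(Z,d)\longrightarrow(E,0)
\end{equation}
are quasi-isomorphisms of dg algebras. In particular $E\simeq\Ext^\bullet(M,M)$, and $C$ is formal.
\end{thm}

\begin{proof}
The operators $\sL$ and $\Lambda$ generate a copy of $\mathfrak{sl}_2$ for which $C^k$ has weight $k-n$. By Lemma~\ref{lK}, $\mathbf H\simeq\Ext^\bullet(M,M)$ is a submodule. This proves 1. For 2, note that $Z=\mathbf H\oplus\delta K\oplus d\delta K$ by \eqref{edec}, and that $\operatorname{im}\delta=\delta K\oplus d\delta K$ is $d$-acyclic.
\end{proof}

Applied to $M\oplus M'$, the first assertion gives hard Lefschetz for $\Ext^\bullet(M,M')$.

Being central, each $\kappa_\mu$ lies in $\ker d\cap\ker\delta$. Its class $[\kappa_\mu]\in\Ext^2(M,M)$ is the obstruction to deforming $M$ to first order in the direction $\mu$. Indeed, the equation $(A+\varepsilon a)^2=\kappa_{\lambda+\varepsilon\mu}$ reads $da=\kappa_\mu$ modulo $\varepsilon^2$.

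\begin{thm}\label{tnorm}
Let $L$ be a simple $\cH_\lambda$-module with character $\chi$, and let $h_\mu\in\mathbf H$ be the harmonic representative of $[\kappa_\mu]$. Then
\begin{equation}\label{enorm}
\|h_\mu\|^2=\frac{|T_1(\mu)|^2}{\chi(1)}-(n-1)\bar\mu(1)T_1(\mu)-\sum_{s\in S}\bar\mu(s)T_s(\mu).
\end{equation}
Consequently $[\kappa_\mu]=0$ if and only if $\mu\in\fp_\chi$. The space $\fp_\chi$ is stable under $\mu\mapsto\bar\mu$.
\end{thm}

\begin{proof}
Write $\kappa_\mu=h_\mu+d\delta\psi$. We have $(d\varphi)^\dagger=-\delta\varphi^\dagger$ and $(\delta\varphi)^\dagger=d\varphi^\dagger$ for all $\varphi$, so
$$
\kappa_{\bar\mu}=h_\mu^\dagger+d\delta\psi^\dagger .
$$
The trace vanishes on $d$-exact elements. Hence $I(\kappa_\mu\kappa_{\bar\mu})=I(h_\mu h_\mu^\dagger)$, and this equals $\|\Lambda h_\mu\|^2-\|h_\mu\|^2$ by Lemma~\ref{lform}(1).

By Lemma~\ref{lK}, $\Lambda h_\mu$ is harmonic of degree zero. It is therefore an endomorphism of the simple module $L$, hence a scalar. Its trace is $\Lambda\Tr\kappa_\mu=T_1(\mu)$, so $\|\Lambda h_\mu\|^2=|T_1(\mu)|^2/\chi(1)$. Now \eqref{enorm} follows from Lemma~\ref{lform}(2).

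If $\mu\in\fp_\chi$, then \eqref{enorm} gives $h_\mu=0$, and the converse is Lemma~\ref{lnec}. Finally, if $h_\mu=0$ then $\kappa_{\bar\mu}=d\delta\psi^\dagger$ is exact.
\end{proof}

\begin{rem}
The codimension of $\fp_\chi$ is thus the rank of $\fp\to\Ext^2(L,L)$. No surjectivity of this map is needed. By Lemma~\ref{lnec}, the equations $T_g=0$ for $g\in S_1$ imply the equations $T_g=0$ for all $g\in G$.
\end{rem}

\section{Study of the deformations}\label{s5}

\subsection*{Local structure}
Let $(R,\fm)$ be an Artinian local $\C$-algebra and $\mu\in\fp\otimes\fm$. A \emph{deformation of $M$ along $\mu$} is an $R$-free module over the $R$-algebra $\cH_{\lambda+\mu}$, together with an identification of its reduction with $M$.

\begin{thm}\label{tlocal}
Let $\lambda\in\fp$, and let $M$ be a semisimple $\cH_\lambda$-module.

\noindent{\rm 1.} The groupoid of deformations of $M$ along $\mu$ is equivalent, naturally in $(R,\mu)$, to the groupoid of solutions $a\in\Ext^1(M,M)\otimes\fm$ of
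\begin{equation}\label{equad}
a\cdot a=[\kappa_\mu]\quad\text{in }\Ext^2(M,M)\otimes\fm ,
\end{equation}
on which $1+\End_{\cH_\lambda}(M)\otimes\fm$ acts by conjugation.

\noindent{\rm 2.} If $[\kappa_\mu]=0$, the deformation $M_R$ corresponding to $a=0$ satisfies
$$
\Ext^\bullet_{\cH_{\lambda+\mu}}(M_R,M_R)\simeq\Ext^\bullet_{\cH_\lambda}(M,M)\otimes R
$$
as graded $R$-algebras.
\end{thm}

\begin{proof}
1. Representations of $G$ are rigid. So a deformation is given by an element $a\in C^1\otimes\fm$ with $da+a^2=\kappa_\mu$, and isomorphisms are given by conjugating $A+a$ by $1+C^0\otimes\fm$.

Extend the dg Lie algebra $C$ to $\tilde C=C\oplus\fp[-1]$, where $\fp$ is central of degree one and $d\nu=-\kappa_\nu$. This is a dg Lie algebra because $\kappa_\nu$ is closed and central. Its Maurer--Cartan elements are the pairs $(a,\mu)$ above, and the gauge group does not change $\mu$.

All the $\kappa_\nu$ lie in $Z$, so $\tilde Z$ and $\tilde E$ can be defined in the same way. The maps \eqref{ezig}, extended by the identity of $\fp$, are quasi-isomorphisms $\tilde C\leftarrow\tilde Z\to\tilde E$. A quasi-isomorphism of dg Lie algebras induces an equivalence of Maurer--Cartan groupoids over $R$ \cite[Theorem~2.4]{GM}, and these equivalences preserve $\mu$. In $\tilde E$ the Maurer--Cartan equation is \eqref{equad}.

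2. The gauge orbit of $0\in E^1\otimes\fm$ is $\{0\}$. So $M_R$ is defined by an element $z\in Z^1\otimes\fm$ with image $0$ in $E\otimes\fm$. We obtain maps of dg algebras
$$
(C\otimes R,\,d+[z,\cdot\,])\longleftarrow(Z\otimes R,\,d+[z,\cdot\,])\longrightarrow(E\otimes R,\,0).
$$
They are quasi-isomorphisms, as one sees by filtering by the powers of $\fm$. The complex on the left computes the $\Ext$ algebra of $M_R$.
\end{proof}

\begin{cor}\label{cdef}
Let $L$ be a simple $\cH_\lambda$-module with character $\chi$. It deforms to first order in a direction $\nu\in\fp$ if and only if $\nu\in\fp_\chi$, and it deforms along every $\mu\in\fp_\chi\otimes\fm$. If $\lambda\in\fp^\times$, it deforms along no other $\mu$, and the deformation is unique up to isomorphism.
\end{cor}

\begin{proof}
Combine Theorems~\ref{tnorm} and~\ref{tlocal} with Corollary~\ref{crigid}.
\end{proof}

\subsection*{Global structure}
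Let $M$ be a $G$-module with character $\chi$. Let $\mathrm{Rep}_\chi$ be the affine scheme of pairs $(\lambda,A)\in\fp^\times\times C^1(M,M)$ with $A^2=\kappa_\lambda$, and put
$$
\mathcal M_\chi=\mathrm{Rep}_\chi/\!\!/\Aut_G(M).
$$
The points of $\mathcal M_\chi$ are the pairs formed by a parameter $\lambda\in\fp^\times$ and a semisimple $\cH_\lambda$-module with character $\chi$. We say that $\chi$ is \emph{simple} if one of these modules is simple.

\begin{thm}\label{tglobal}
Let $\chi$ be a simple character.

\noindent{\rm 1.} The projection $\mathcal M_\chi\to\fp^\times$ is an isomorphism of schemes onto $\fp_\chi^\times$. In particular, for $\lambda\in\fp^\times$, the algebra $\cH_\lambda$ has a module with character $\chi$ if and only if $T^\chi_g(\lambda)=0$ for all $g\in S_1$.

\noindent{\rm 2.} The semisimple module over $\lambda\in\fp_\chi^\times$ is simple if and only if $\lambda$ lies in none of the spaces $\fp_{\chi_1}\cap\dots\cap\fp_{\chi_r}$, where $\chi=\chi_1+\dots+\chi_r$, $r\ge2$, and the $\chi_i$ are simple.

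\noindent{\rm 3.} The set $U$ of these simple parameters is the complement in $\fp_\chi^\times$ of finitely many hyperplanes, each stable under $\mu\mapsto\bar\mu$.
\end{thm}

\begin{proof}
1. The invariants of a quiver are generated by the traces of oriented cycles \cite{LP}. So $\C[\mathcal M_\chi]$ is generated over $\mathcal O$ by the traces of the elements of $\cH$. By Lemma~\ref{lKT} these traces lie in the image of $\mathcal O$. Hence $\mathcal M_\chi$ is a closed subscheme of $\fp^\times$.

The proof that $T_g(\lambda)=0$ in Lemma~\ref{lnec} is valid over the ring $\C[\mathrm{Rep}_\chi]$, so $\mathcal M_\chi\subset\fp_\chi^\times$ as schemes. By Corollary~\ref{cdef}, $\mathcal M_\chi$ contains the formal neighbourhood in $\fp_\chi^\times$ of any point of $U$. Since $\fp_\chi^\times$ is integral, the two schemes are equal.

2. If the module is not simple, the characters $\chi_i$ of its summands satisfy $\lambda\in\bigcap\fp_{\chi_i}$. Conversely, let $\lambda\in\bigcap\fp_{\chi_i}^\times$. By 1, there is an $\cH_\lambda$-module with character $\chi_i$ for each $i$. Their direct sum has character $\chi$, so Corollary~\ref{crigid} excludes a simple module with this character.

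3. By 2 and Theorem~\ref{tnorm}, $\fp^\times_\chi\smallsetminus U$ is cut out by finitely many proper subspaces of $\fp_\chi$, all stable under conjugation. We first show that the connected components of the set $U_{\mathbb R}$ of real points of $U$ are convex.

Let $\lambda\in U_{\mathbb R}$, and let $X$ be given by Lemma~\ref{lrot}(1). Let $\Omega$ be the set of real $\mu\in\fp_\chi$ such that $\mu(1)\lambda(1)>0$ and $X$ is $\theta_\mu$-stable. It is defined by finitely many strict linear inequalities, so it is open and convex. By Lemma~\ref{lrot}(2), $\Omega\subset U_{\mathbb R}$. At a boundary point $\mu$ of $\Omega$ with $\mu(1)\ne0$, the representation $X$ is semistable and not stable. There is then a decomposable $\cH_\mu$-module with character $\chi$, so $\mu\notin U$. Hence $\Omega$ is the component of $\lambda$ in $U_{\mathbb R}$.

Now let $Y$ be maximal among the subspaces of 2 that meet $\fp^\times$, and suppose that it has codimension at least two in $\fp_\chi$. Choose a real point $y\in Y^\times$ lying in no other maximal subspace, and a small real ball $\mathcal B\subset\fp_\chi$ around $y$. Then $\mathcal B\smallsetminus Y$ is connected and contained in $U_{\mathbb R}$, so it lies in one convex component. But $y$ is the midpoint of two points of $\mathcal B\smallsetminus Y$. Thus $y\in U$, a contradiction.
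\end{proof}

\begin{rem}
For $t=0$ the group $\Ext^1(L,L)$ need not vanish, and the modules themselves can move. Theorem~\ref{tlocal} still shows that the deformations of $L$ with parameter in $\fp_\chi$ are pro-represented by the completion of $\fp_\chi\times\{a\in\Ext^1(L,L):a\cdot a=0\}$.
\end{rem}

\section{Examples}\label{s6}

\subsection*{Rational Cherednik algebras}
Let $W$ be a finite Coxeter group with reflection representation $\fa$ of dimension $\ell$, positive roots $R^+$ and reflections $r_\alpha$. For a multiplicity function $k$, the algebra $\cH(k)$ of \cite{De} is $\cH_\lambda$ with $V=\fa\oplus\fa^*$, $\lambda(1)=1$ and $\lambda(r_\alpha)=2k_\alpha$.

For an irreducible character $\tau$ of $W$, let $a_\tau(k)$ be the scalar by which $\sum_{\alpha\in R^+}k_\alpha r_\alpha$ acts on $\tau$, and put $b_\tau(k)=\frac\ell2+a_\tau(k)$. The algebra $\cH(k)$ contains a $W$-invariant $\mathfrak{sl}_2$-triple. Its semisimple element $H$ acts in degree $p$ of the Verma module $M(\tau,k)$ by $p+b_\tau(k)$ \cite[\S\S4--5]{De}. The class of a finite-dimensional module $L$ in category $\mathcal O$ is an integral combination $\sum m_\tau[M(\tau,k)]$ \cite{GGOR}. Thus
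\begin{equation}\label{ech}
\ch(w,q):=\Tr_L(wq^H)=\frac{\sum_\tau m_\tau\,\tau(w)\,q^{b_\tau(k)}}{\det_\fa(1-qw)} .
\end{equation}

\begin{prop}\label{pcher}
Let $L$ be a simple finite-dimensional $\cH(k)$-module, and $k'$ a multiplicity function. Then $\cH(k+k')$ has a module with the same character as $L$ if and only if $a_\tau(k')=0$ for all $\tau$ with $m_\tau\ne0$.
\end{prop}

\begin{proof}
Let $\chi$ be the character of $L$, and define $\mu$ by $\mu(1)=0$ and $\mu(r_\alpha)=2k'_\alpha$. By Theorem~\ref{tglobal}, we must determine when $\mu\in\fp_\chi$.

Suppose that the stated $a_\tau(k')$ vanish. Then \eqref{ech} gives, for all $w\in W$,
$$
\sum_{\alpha\in R^+}k'_\alpha\,\ch(r_\alpha w,q)\,\frac{\det(1-qr_\alpha w)}{\det(1-qw)}=0 .
$$
Write $r_\alpha=1-2\pi_\alpha$ on $\fa$, with $\pi_\alpha$ of rank one. The quotient of determinants equals $1+2q\tr_\fa\big(\pi_\alpha w(1-qw)^{-1}\big)$. Multiplying by $1-q$ and letting $q\to1$, we get $\sum k'_\alpha\tr_\fa(\pi_\alpha P_w)\chi(r_\alpha w)=0$. This is the equation $T_w(\mu)=0$.

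Conversely, let $\mu\in\fp_\chi$, and consider the semisimple modules with character $\chi$ over the line $k+uk'$, $u\in\C$. By Lemma~\ref{lKT}, the traces of the elements $wH^i$ are polynomials in $u$. They take only countably many values, since $H$ has integer eigenvalues. So they are constant, and $\ch(w,q)$ does not depend on $u$. Comparing the coefficients of $\tau$ in the numerator of \eqref{ech} gives $b_\tau(k+uk')=b_\tau(k)$ whenever $m_\tau\ne0$.
\end{proof}

So a finite-dimensional simple module persists exactly where the Verma modules in its character formula keep their lowest weights. In the types $\mathsf B_\ell$, $\mathsf F_4$ and $\mathsf I_2(2m)$ there are two parameters. Each such module then exists either at a single point, where it has no infinitesimal deformation, or at all but finitely many points of a line $b_\tau(k)=\text{const}$. In type $\mathsf B_2$, the lines and isolated points found in \cite[\S6]{De} are of these two kinds.

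\subsection*{Wreath products}
We recover the criterion of \cite{EM} from \eqref{eT2} alone. Let $\{1\}\ne\Gamma\subset\mathrm{SL}_2(\C)$ be finite, and let $G=\mathfrak S_n\ltimes\Gamma^n$ act on $(\C^2)^n$, $n\geq2$. Write a parameter as $(t,c,k)$, where $c$ is its restriction to $\Gamma\smallsetminus\{1\}$ and $k$ is its value on the transpositions.

Let $Y$ be a simple module of dimension $m$ over a rank one algebra with $t\ne0$, and let $\pi$ be an irreducible character of $\mathfrak S_n$. Then $L=Y^{\otimes n}\otimes\pi$ is a simple module for a parameter with $k=0$. For a variable parameter $\mu=(t,c,k)$ put
$$
\Theta=\Tr_Y\big(t+\textstyle\sum_{\gamma\neq1}c(\gamma)\gamma\big),\qquad K=\tfrac12k|\Gamma|,\qquad J_i=\sum_{l\ne i}(il).
$$
The complex $C(Y)$ has Euler characteristic $2$, by Corollary~\ref{crigid} and Theorem~\ref{thl}. This means that $\sum_{\gamma\in\Gamma}(2-\tr\gamma)|\Tr_Y\gamma|^2=2|\Gamma|$. Using this, formula \eqref{eT2} gives
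\begin{align*}
T_1(\mu)&=n\,m^{n-1}\,\pi(\Theta+KJ_1),\\
T_{(12)}(\mu)&=m^{n-2}\textstyle\sum_{i\ne2}\pi\big((\Theta+KJ_i)(12)\big),
\end{align*}
and $T_\gamma$ is a multiple of $T_1$ for each reflection $\gamma\in\Gamma^n$.

Assume that $T_1(\mu)=0$. Then the central element $\sum_i(\Theta+KJ_i)$ acts by zero in $\pi$. Hence
$$
T_{(12)}(\mu)=-\frac{m^{n-2}}{n-1}\,\pi\big((\Theta+KJ_1)J_1\big)=-\frac{m^{n-2}\pi(1)}{n-1}\,K\,\sigma^2,
$$
where $\sigma^2$ is the variance of the eigenvalues of $J_1$ in $\pi$. These eigenvalues are the contents of the removable boxes of the diagram of $\pi$. If the diagram is a rectangle whose corner has content $a$, then $\fp_\chi$ is the hyperplane $\Theta+aK=0$. Otherwise $\fp_\chi=\{\Theta=K=0\}$.

\end{document}
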